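\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lo}[1]{\lfloor #1\rfloor}
\newcommand{\hi}[1]{\lceil #1\rceil}

\begin{document}
\title{Stochastic hysteresis by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper gives a short proof of the main theorem of Riabov and Tsyvinski (2021), a closed form for the drift and the diffusion coefficient of the stochastic hysteresis elasticity. The hard term is a conditional expectation in which the random variable and the information both move with time. We move them one at a time over the cells of a partition and add up. The resulting identity is exact, and all of its terms but one plainly converge. The remaining term must then converge as well, which both constructs the diffusion coefficient and proves the formula. The argument needs no regularity lemma for two-parameter kernels, no duality computation and no stochastic Fubini theorem. It also replaces second moments by first moments.
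\end{abstract}

\section{Introduction}

Many policies leave a lasting trace. When the cost of an action depends on the whole record of earlier actions, a planner who acts today must weigh an immediate marginal cost and a forecast of all later marginal costs. The forecast is revised continually, for two reasons: news arrives, and the quantity being forecast changes with the date of the action.

Riabov and Tsyvinski (2021), henceforth RT, study such a planner. They call the first-order response of the optimal policy to a small path-dependent cost the stochastic hysteresis elasticity. Their main theorem (Theorem 1 in RT) says that the elasticity is an It\^o process and gives its coefficients. For the immediate cost they quote the functional It\^o formula. For the forecast they prove a total derivative formula, and this is where the work lies. Their proof represents the forecast variable and its time derivative as stochastic integrals, establishes a regularity lemma linking the two kernels, verifies a martingale property, and identifies a third integrand by duality.

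Our contribution is a shorter proof. Over a small interval we first let the news arrive, holding the forecast variable fixed, and then let the variable move, holding the information fixed. The first step is an increment of an ordinary martingale and the second is an ordinary integral. Summing gives the total derivative formula exactly, with dates rounded to the partition. The rounded drift converges by dominated convergence. The rounded stochastic integral is the only other term that depends on the partition, so it converges too, and so does its integrand. The time derivative of the forecast variable never enters a stochastic integral.

The same two steps, in the same order, make up the known proof of the functional It\^o formula. RT quote that formula, and we could do likewise. We include its proof in the appendix so that the whole theorem rests on textbook stochastic calculus. No result of RT is used.

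\subsection*{Literature}

The nearest antecedent is RT itself, to whom the model, the theorem and the name of the total derivative formula are due. Besides their complete proof, they sketch a heuristic one that applies the Clark--Ocone formula twice. The sketch can be made rigorous by the stochastic Fubini theorem, in the way that short-rate dynamics are derived in the model of Heath, Jarrow, and Morton (1992). That is the shortest earlier route we know, and Section \ref{sec:why} compares both proofs with ours. For kernels that factor, one can instead extract a single martingale, as in Detemple and Zapatero (1991).

The form of the drift is familiar from nonlinear filtering (Fujisaki, Kallianpur, and Kunita 1972). The diffusion coefficient is the diagonal of a two-parameter kernel, an object studied in the theory of backward stochastic Volterra equations. Hamaguchi (2021) shows that a diagonal need not exist and constructs it by integrating the derivative of the kernel in its parameter. Hern\'andez and Possama\"i (2021) and Lei and Pun (2024) also work with that derivative. Our proof does without it.

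Two ideas are borrowed. Splitting each increment over a partition into two moves is the usual way to prove the It\^o--Wentzell formula (Kunita 1990) and the functional It\^o formula (Dupire 2019; Cont and Fourni\'e 2013). Concluding that one term of an exact identity converges because all the others do is the device of F\"ollmer (1981). We apply them to the conditional expectation process.

\section{Environment}

\subsection{The planner's problem}

Let $w$ be a Brownian motion on $[0,T]$ with completed natural filtration $(\F_t)$, and write $\E_t=\E[\,\cdot\,|\F_t]$. Random variables are $\F_T$-measurable, processes and kernels are jointly measurable, and processes such as $\E_s\eta_s$ are taken in progressively measurable versions. The planner chooses an adapted policy $c$ to maximize
\[
\E\int_0^T\Bigl(-\frac12(c_t-w_t)^2-\epsilon h_t(c)\Bigr)dt,
\]
where $h_t(c)$ depends only on the path of $c$ over $[0,t]$. The optimum is denoted by $c^\epsilon$, so that $c^0=w$.

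\begin{assumption}\label{as:A}
\textbf{(Class $\mathcal A_t$)} For each continuous path $c$ there are a number $\partial_{c_t}h_t(c)$ and an integrable function $s\mapsto\delta_sh_t(c)$ such that, in the supremum norm,
\[
h_t(c+z)=h_t(c)+\partial_{c_t}h_t(c)z_t+\int_0^t\delta_sh_t(c)z_s\,ds+o(\|z\|).
\]
\end{assumption}

\subsection{First-order conditions and the stochastic elasticity}

Differentiating the objective in an adapted direction $z$ and changing the order of integration gives
\[
\E\int_0^Tz_t\bigl(w_t-c_t-\epsilon\Lambda_t(c)\bigr)dt,
\qquad
\Lambda_t(c)=\partial_{c_t}h_t(c)+\E_t\int_t^T\delta_th_s(c)\,ds.
\]
Hence $c^\epsilon=w-\epsilon\Lambda(c^\epsilon)$. The stochastic elasticity $C$, defined by $c^\epsilon_t=w_t+\epsilon C_t+o(\epsilon)$, is therefore
\begin{equation}\label{eq:C}
C_t=-\underbrace{\partial_{c_t}h_t(w)}_{\text{present effect}}
-\underbrace{\E_t\int_t^T\delta_th_s(w)\,ds}_{\text{expected future effects}}.
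\end{equation}
As in RT, it is part of the setting that the optimum exists, that these operations under the expectation are allowed, and that $\Lambda(c^\epsilon)\to\Lambda(w)$. The theorem is a statement about the explicit process \eqref{eq:C}, and the optimization problem plays no further role.

\subsection{Standard tools}\label{sec:tools}

Apart from It\^o's formula and dominated convergence, we use three textbook facts.

\emph{Martingale representation} (Revuz and Yor 1999, Theorem V.3.4). For every $Z\in L^1$ there is a progressively measurable process $\nabla Z$, unique up to $ds\otimes P$-null sets, such that $\int_0^T(\nabla_sZ)^2ds<\infty$ a.s.\ and
\begin{equation}\label{eq:rep}
\E_tZ=\E Z+\int_0^t\nabla_sZ\,dw_s,\qquad 0\le t\le T.
\end{equation}
In particular $t\mapsto\E_tZ$ is continuous a.s.\ and, by uniform integrability, in $L^1$.

\emph{Continuity of $\nabla$.} If $Z^n\to Z$ in $L^1$, then $\int_0^T(\nabla_sZ^n-\nabla_sZ)^2ds\to0$ in probability. This is the $L^1$ counterpart of It\^o's isometry.\footnote{Stop $\E_tY-\E Y$ when its absolute value reaches $\rho$. The inequalities of Doob and Markov give $P\bigl(\int_0^T(\nabla_sY)^2ds>\lambda\bigr)\le2\E|Y|/\rho+\rho^2/\lambda$. Take $Y=Z^n-Z$, let $n\to\infty$, and then let $\rho\to0$.}

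\emph{The Clark--Ocone formula} (Ocone 1984; Karatzas, Ocone, and Li 1991). Let $D$ be the Malliavin derivative, viewed as a closed operator from $L^1(\Omega)$ to $L^1(\Omega;L^2[0,T])$. Its domain $\mathbb D^{1,1}$ contains the domain $\mathbb D^{1,2}$ used by RT. For a fixed $Z\in\mathbb D^{1,1}$ one has $\nabla_sZ=\E_sD_sZ$ for almost every $(s,\omega)$.

\section{Characterizing the stochastic elasticity}

We treat the two terms of \eqref{eq:C} in turn. Throughout, $\pi$ is a finite deterministic partition. For $s$ in a cell $[a,b)$ of $\pi$ we write $\lo s=a$ and $\hi s=b$. Limits in $\pi$ are taken as the mesh tends to zero. An equation between differentials means that its integrated form holds a.s.\ at each date.

\subsection{Present effect of the policy}

\begin{defn}
\textbf{(Dupire's derivatives)} For a non-anticipative functional $q$ on c\`adl\`ag paths, the vertical and horizontal derivatives are
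\[
\partial_{c_t}q_t(c)=\lim_{x\to0}\frac{q_t(c+x1_{[t,T]})-q_t(c)}{x},
\qquad
\Delta_tq_t(c)=\lim_{u\downarrow0}\frac{q_{t+u}(c_{\cdot\wedge t})-q_t(c)}{u}.
\]
\end{defn}

\begin{assumption}\label{as:q}
The functional $\partial_{c_t}h_t$ extends to a non-anticipative functional $q_t$ on c\`adl\`ag paths that is of class $C_b^{1,2}$.
\end{assumption}

This is RT's assumption. The class $C_b^{1,2}$ is that of Cont and Fourni\'e (2013), and its definition is recalled in the appendix. The symbols $\partial^2_{c_t}h_t$ and $\partial^3_{c_t}h_t$ stand for the first two vertical derivatives of $q_t$.

\begin{lem}\label{lem:present}
\textbf{(Present effect: Dupire 2019; Cont and Fourni\'e 2013)} If $q\in C_b^{1,2}$, then on $[0,T)$
\[
dq_t(w)=\Bigl(\Delta_tq_t(w)+\frac12\partial^2_{c_t}q_t(w)\Bigr)dt+\partial_{c_t}q_t(w)\,dw_t.
\]
\end{lem}
\begin{proof}
See the appendix.
\end{proof}

\subsection{Expected future effects of the policy}

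\subsubsection{The total derivative formula}

The diffusion coefficient of $\E_t\xi_t$ will be the kernel $\nabla_s\xi_r$ at $r=s$. For each $r$ this kernel is defined only for almost every $s$, so its value on the diagonal needs a definition.

\begin{defn}\label{def:diag}
\textbf{(Diagonal)} Let $G_{r,\cdot}$ be a process for each $r\in[0,T]$. The diagonal of $G$ is the limit in $ds\otimes P$-measure of the processes $s\mapsto G_{\lo s,s}$, when this limit exists.
\end{defn}

The diagonal does not depend on the versions of the processes $G_{r,\cdot}$, since a partition involves only finitely many of them. If a version is left-continuous in $r$ at $r=s$ for almost every $(s,\omega)$, then $G_{\lo s,s}\to G_{s,s}$ almost everywhere, and the diagonal is found by setting $r=s$. RT define their coefficient by setting $r=s$ in a version that is continuous in $r$. Their coefficient therefore equals ours whenever it is defined.

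\begin{prop}\label{prop:total}
\textbf{(Total derivative formula)} Let $\xi_t=\xi_0+\int_0^t\eta_s\,ds$, not necessarily adapted, with $\E|\xi_0|+\E\int_0^T|\eta_s|\,ds<\infty$. Then the kernel $\nabla_s\xi_r$ has a diagonal, written $\nabla_s\xi_s$, and
\begin{equation}\label{eq:total}
\E_t\xi_t=\E\xi_0+\int_0^t\E_s\eta_s\,ds+\int_0^t\nabla_s\xi_s\,dw_s,\qquad0\le t\le T.
\end{equation}
\end{prop}

\begin{proof}
On a cell $[a,b)$ of a partition $\pi$ of $[0,T]$, formula \eqref{eq:rep} with $Z=\xi_a$ gives
\[
\E_b\xi_b-\E_a\xi_a
=\underbrace{(\E_b-\E_a)\xi_a}_{\text{news arrives}}
+\underbrace{\E_b(\xi_b-\xi_a)}_{\text{time passes}}
=\int_a^b\nabla_s\xi_a\,dw_s+\int_a^b\E_b\eta_s\,ds.
\]
Summing over the cells up to a point $t\in\pi$,
\begin{equation}\label{eq:exact}
\E_t\xi_t-\E\xi_0-\int_0^t\E_{\hi s}\eta_s\,ds=\int_0^t\nabla_s\xi_{\lo s}\,dw_s.
\end{equation}
Call the right side $M^\pi_t$. It is a martingale on $[0,T]$, being the sum over cells of the martingales $\E_{t\wedge b}\xi_a-\E_{t\wedge a}\xi_a$.

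For almost every $s$, the quantity $\E|\E_{\hi s}\eta_s-\E_s\eta_s|$ tends to zero and is at most $2\E|\eta_s|$. By dominated convergence on the left side of \eqref{eq:exact}, along partitions containing $t$,
\[
M^\pi_t\longrightarrow M_t:=\E_t\xi_t-\E\xi_0-\int_0^t\E_s\eta_s\,ds\qquad\text{in }L^1.
\]
Every partition contains $T$, so by continuity of $\nabla$ the integrands $\nabla_s\xi_{\lo s}=\nabla_sM^\pi_T$ converge to $\nabla_sM_T$. Thus the diagonal exists and equals $\nabla M_T$. Finally, $\E M_T=0$ and
\[
M_t=\lim_\pi\E_tM^\pi_T=\E_tM_T=\int_0^t\nabla_sM_T\,dw_s,
\]
which is \eqref{eq:total}.
\end{proof}

\begin{rem}
RT assume $\E\xi_0^2+\E\int_0^T\eta_s^2\,ds<\infty$. In that case the same dominated convergence gives $M^\pi_T\to M_T$ in $L^2$. By It\^o's isometry the diagonal is then square integrable and is a limit in $L^2(ds\otimes P)$.
\end{rem}

\subsubsection{Semimartingale decomposition of the future effects}

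It remains to write $\eta$ and $\nabla\xi$ in terms of $k_{t,s}=\delta_th_s(w)$, $0\le t\le s\le T$. Note that $k_{t,s}$ is $\F_s$-measurable.

\begin{assumption}\label{as:k}
The kernel $k_{t,s}$ is absolutely continuous in $t$ and belongs to $\mathbb D^{1,1}$. Its integrals converge absolutely, in the sense that for every $r$
\begin{equation}\label{eq:int}
\E\int_0^T\Bigl(|k_{s,s}|+\int_0^s|\partial_tk_{t,s}|\,dt\Bigr)ds<\infty,
\qquad
\E\int_r^T\|Dk_{r,s}\|_{L^2[0,T]}\,ds<\infty.
\end{equation}
\end{assumption}

The first sentence is RT's assumption, with the larger domain $\mathbb D^{1,1}$. The second spells out integrability that they leave implicit. Section \ref{sec:integrability} explains why it loses nothing.

\begin{lem}\label{lem:future}
\textbf{(Future effects)} Under Assumption \ref{as:k},
\[
d\Bigl(\E_t\int_t^Tk_{t,s}\,ds\Bigr)
=\Bigl(-k_{t,t}+\E_t\int_t^T\partial_tk_{t,s}\,ds\Bigr)dt
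+\Bigl(\E_t\int_t^TD_tk_{t,s}\,ds\Bigr)dw_t,
\]
where the last coefficient is the diagonal $r=t$ of $\E_t\int_r^TD_tk_{r,s}\,ds$.
\end{lem}

\begin{proof}
Put $\xi_r=\int_r^Tk_{r,s}\,ds$ and $\eta_t=-k_{t,t}+\int_t^T\partial_tk_{t,s}\,ds$. Then $\E\int_0^T|\eta_t|\,dt<\infty$, and
\begin{equation}\label{eq:calc}
\xi_r=-\int_r^T\eta_t\,dt,
\qquad
D\xi_r=\int_r^TDk_{r,s}\,ds.
\end{equation}
The first identity comes from integrating $k_{r,s}=k_{s,s}-\int_r^s\partial_tk_{t,s}\,dt$ over $s\in[r,T]$. The second holds because a closed operator commutes with absolutely convergent integrals. By the Clark--Ocone formula, $\nabla_t\xi_r=\E_t\int_r^TD_tk_{r,s}\,ds$ for each fixed $r$. Now apply Proposition \ref{prop:total} and use $\E_tk_{t,t}=k_{t,t}$.
\end{proof}

\subsection{Dynamics of the elasticity}

The two lemmas together give the main theorem of RT.

\begin{thm}\label{thm:main}
\textbf{(Dynamics of the elasticity: Riabov and Tsyvinski 2021)} Under Assumptions \ref{as:A}--\ref{as:k}, the stochastic elasticity \eqref{eq:C} is an It\^o process on $[0,T)$, and\footnote{The date $T$ is left out only because the class $C_b^{1,2}$ imposes nothing there. If its conditions hold up to $T$, the same proof gives the formula on $[0,T]$.}
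\begin{align*}
dC_t={}&-\Bigl(\Delta_t\partial_{c_t}h_t(w)+\frac12\partial^3_{c_t}h_t(w)-\delta_th_t(w)
+\E_t\int_t^T\partial_t\bigl(\delta_th_s(w)\bigr)ds\Bigr)dt\\
&-\Bigl(\partial^2_{c_t}h_t(w)+\E_t\int_t^TD_t\bigl(\delta_th_s(w)\bigr)ds\Bigr)dw_t.
\end{align*}
\end{thm}

\begin{proof}
By \eqref{eq:C}, $-C_t=q_t(w)+\E_t\int_t^Tk_{t,s}\,ds$. Add the formulas of Lemmas \ref{lem:present} and \ref{lem:future}.
\end{proof}

\section{Examples}

\subsection{The climate externality}

In RT's climate model $c$ is emissions and the damage is $g_t(w)c_t+\int_0^tk_{s,t}c_s\,ds$, with $k_{s,t}$ known at date $t$. The marginal damage, which is also the Pigouvian tax, is $\Lambda_t=g_t(w)+\E_t\int_t^Tk_{t,s}\,ds$. If $g\in C_b^{1,2}$ and $k$ satisfies Assumption \ref{as:k}, the two lemmas give
\begin{align*}
d\Lambda_t={}&\Bigl(\Delta_tg_t(w)+\frac12\partial^2_{c_t}g_t(w)-k_{t,t}+\E_t\int_t^T\partial_tk_{t,s}\,ds\Bigr)dt\\
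&+\Bigl(\partial_{c_t}g_t(w)+\E_t\int_t^TD_tk_{t,s}\,ds\Bigr)dw_t.
\end{align*}

\subsection{Cumulative hysteresis with infinite variance}\label{sec:heavy}

Let $h_t(c)=f(c_t)\int_0^tc_s\,ds$, where $f\in C^3$ and $\E|f(w_s)|+\E|f'(w_s)|$ is bounded on $[0,T]$. Then $q_t(c)=f'(c_t)\int_0^tc_s\,ds$ and $k_{t,s}=f(w_s)$. With $S_t=\int_0^tw_s\,ds$, Theorem \ref{thm:main} reads
\[
dC_t=-\Bigl(w_tf'(w_t)+\frac12f'''(w_t)S_t-f(w_t)\Bigr)dt
-\Bigl(f''(w_t)S_t+\int_t^T\E_tf'(w_s)\,ds\Bigr)dw_t.
\]
For $f(x)=x$ this is RT's answer $dC_t=-(T-t)\,dw_t$. For $f(x)=e^{x^2/(3T)}$ our assumptions still hold. Here $\eta_t=-f(w_t)$ has infinite variance when $t\ge3T/4$, so the square-integrability hypothesis of RT's total derivative formula fails.

\section{Discussion}

\subsection{Why is the argument shorter?}\label{sec:why}

Both earlier routes start by representing every $\eta_u$ as a stochastic integral. This introduces a second kernel $\nabla_s\eta_u$, which has to be chosen jointly measurable and then linked to the first by
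\begin{equation}\label{eq:link}
\nabla_s\xi_r=\nabla_s\xi_0+\int_0^r\nabla_s\eta_u\,du.
\end{equation}
It is \eqref{eq:link} that gives the diagonal a meaning. A further argument must show that this diagonal is the diffusion coefficient. RT verify that $M$ is a martingale, represent it, and test its integrand against arbitrary adapted processes. The other route integrates $\E_t\eta_u=\E_u\eta_u+\int_u^t\nabla_s\eta_u\,dw_s$ in $u$ and calls on the stochastic Fubini theorem.

Identity \eqref{eq:exact} makes the second kernel, the link \eqref{eq:link} and the further argument all unnecessary. It contains the integrands of only finitely many random variables $\xi_a$, and it exhibits the approximate diagonal directly as a diffusion coefficient. Existence and identification then come from a single limit.

\subsection{Assumptions on integrability}\label{sec:integrability}

Condition \eqref{eq:int} serves only to make the terms integrable and to justify the two interchanges in \eqref{eq:calc}. RT make both interchanges without stating conditions, and their total derivative formula then requires $\eta$ to be square integrable. Our proof works unchanged whenever \eqref{eq:calc} holds and $\eta$ is integrable, the drift in Lemma \ref{lem:future} being $\E_t\eta_t$. It therefore covers every case that theirs covers, and also cases such as the one in Section \ref{sec:heavy}.

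\subsection{The role of the Clark--Ocone formula}

Proposition \ref{prop:total} involves no Malliavin calculus. It thus also yields the general decomposition in RT's appendix, where $\xi_t$ need not be Malliavin differentiable. The Clark--Ocone formula enters once, at a fixed date $r$, to write $\nabla\xi_r$ in the notation of the theorem.

\section{Conclusion}

The dynamics of the stochastic elasticity follow from letting news arrive and time pass in turn. For the present effect, the two steps are It\^o's formula and the horizontal derivative. For the expected future effects, they are a martingale increment and the ordinary time derivative. In the second case, where the difficulty of the theorem lay, convergence of the drift alone forces convergence of the diffusion coefficient.

\section{Appendix}

\subsection{The class $C_b^{1,2}$}

A non-anticipative functional $q$ is of class $C_b^{1,2}$ if, at dates $t<T$, it has a horizontal derivative and two vertical derivatives, and the following hold.
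\begin{enumerate}
\item[(i)] If $f$ is $q$ or one of its two vertical derivatives, then $f_{t_n}(c^n)\to f_t(c)$ whenever $t_n\le t$, $t_n\to t$ and $c^n_{\cdot\wedge t_n}\to c_{\cdot\wedge t}$ uniformly.
\item[(ii)] For each $t$, the functional $\Delta_tq_t$ is continuous in the supremum norm.
\item[(iii)] The three derivatives are bounded on $\{t\le t_0,\ \|c\|\le R\}$ for all $t_0<T$ and $R<\infty$.
\end{enumerate}

\subsection{Proof of Lemma \ref{lem:present}}

The argument is that of Cont and Fourni\'e (2013, Theorem 4.1), specialized to Brownian motion.

Fix $t<T$ and a partition $\pi$ of $[0,t]$. Let $w^\pi_s=w_{\hi s}$ for $s<t$ and $w^\pi_t=w_t$. For $a\in\pi$, let $\phi_a(x)$ be the value of $q_a$ on the path that equals $w^\pi$ on $[0,a)$ and $x$ at $a$. The function $\phi_a$ is $\F_a$-measurable, and it is $C^2$ by (i). On a cell $[a,b)$,
\begin{align*}
\phi_b(w_b)-\phi_a(w_a)
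&=\underbrace{\phi_a(w_b)-\phi_a(w_a)}_{\text{news arrives}}
+\underbrace{\phi_b(w_b)-\phi_a(w_b)}_{\text{time passes}}\\
&=\int_a^b\phi_a'(w_s)\,dw_s+\frac12\int_a^b\phi_a''(w_s)\,ds+\int_a^b\Delta_sq_s(w^\pi)\,ds.
\end{align*}
For the first difference we used It\^o's formula conditionally on $\F_a$. The second is the increment of $s\mapsto q_s$ along a path that stays at $w_b$ on $[a,b]$. This function is left-continuous by (i) and has a bounded right derivative by (iii). It is therefore Lipschitz and is the integral of that derivative. Summing over the cells,
\[
q_t(w^\pi)-q_0(w)=\int_0^t\phi'_{\lo s}(w_s)\,dw_s
+\int_0^t\Bigl(\frac12\phi''_{\lo s}(w_s)+\Delta_sq_s(w^\pi)\Bigr)ds.
\]

Since $w$ is uniformly continuous, (i) and (ii) give $q_t(w^\pi)\to q_t(w)$ and, for each $s<t$,
\[
\phi'_{\lo s}(w_s)\to\partial_{c_s}q_s(w),\qquad
\phi''_{\lo s}(w_s)\to\partial^2_{c_s}q_s(w),\qquad
\Delta_sq_s(w^\pi)\to\Delta_sq_s(w).
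\]
By (iii) there is a finite nondecreasing function $K$, independent of $\pi$, such that the $ds$-integrand is bounded by $K(\max_{r\le t}|w_r|)$ and the $dw$-integrand by the locally bounded predictable process $K(\max_{r\le s}|w_r|)$. Dominated convergence for ordinary and for stochastic integrals (Revuz and Yor 1999, Theorem IV.2.12) lets us pass to the limit in probability, which proves the lemma. \qed

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Cont, Rama, and David-Antoine Fourni\'e. ``Functional It\^o calculus and stochastic integral representation of martingales.'' Annals of Probability 41, no.\ 1 (2013): 109--133.

Detemple, J\'er\^ome B., and Fernando Zapatero. ``Asset prices in an exchange economy with habit formation.'' Econometrica 59, no.\ 6 (1991): 1633--1657.

Dupire, Bruno. ``Functional It\^o calculus.'' Quantitative Finance 19, no.\ 5 (2019): 721--729. First circulated in 2009.

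F\"ollmer, Hans. ``Calcul d'It\^o sans probabilit\'es.'' In S\'eminaire de Probabilit\'es XV, Lecture Notes in Mathematics 850, 143--150. Springer, 1981.

Fujisaki, Masatoshi, Gopinath Kallianpur, and Hiroshi Kunita. ``Stochastic differential equations for the non linear filtering problem.'' Osaka Journal of Mathematics 9 (1972): 19--40.

Hamaguchi, Yushi. ``Extended backward stochastic Volterra integral equations and their applications to time-inconsistent stochastic recursive control problems.'' Mathematical Control and Related Fields 11 (2021). arXiv:2004.14346.

Heath, David, Robert Jarrow, and Andrew Morton. ``Bond pricing and the term structure of interest rates: A new methodology for contingent claims valuation.'' Econometrica 60, no.\ 1 (1992): 77--105.

Hern\'andez, Camilo, and Dylan Possama\"i. ``A unified approach to well-posedness of type-I backward stochastic Volterra integral equations.'' Electronic Journal of Probability 26 (2021). arXiv:2007.12258.

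Karatzas, Ioannis, Daniel L. Ocone, and Jinlu Li. ``An extension of Clark's formula.'' Stochastics and Stochastics Reports 37 (1991): 127--131.

Kunita, Hiroshi. Stochastic Flows and Stochastic Differential Equations. Cambridge University Press, 1990.

Lei, Qian, and Chi Seng Pun. ``A Malliavin calculus approach to backward stochastic Volterra integral equations.'' arXiv:2412.19236 (2024).

Ocone, Daniel. ``Malliavin's calculus and stochastic integral representations of functionals of diffusion processes.'' Stochastics 12 (1984): 161--185.

Revuz, Daniel, and Marc Yor. Continuous Martingales and Brownian Motion. Third edition. Springer, 1999.

Riabov, Georgii, and Aleh Tsyvinski. ``Policy with stochastic hysteresis.'' arXiv:2104.10225 (2021).

\endgroup
\end{document}
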